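\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\eps{\varepsilon}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenfunctions on optimal sets]{Sharp conditions for the Lipschitz continuity of the eigenfunctions on optimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasi-open subsets of a bounded open set $D\subset\R^d$ which minimize
$F(\lambda_1(\O),\dots,\lambda_k(\O))$ under a volume penalization or a volume constraint. Here $\lambda_i(\O)$ are the Dirichlet eigenvalues of an elliptic operator in divergence form with bounded measurable coefficients, and $F$ is increasing and bi-Lipschitz in each variable. We show that optimal sets are open and that their torsion function and all their eigenfunctions grow at most linearly away from the free boundary. These functions are locally Lipschitz continuous whenever the operator has interior gradient estimates, for instance for Dini continuous coefficients, and no weaker modulus of continuity suffices. The strict monotonicity of $F$ cannot be dropped: for all $d\ge2$ and $k\ge3$ we construct smooth coefficients for which no optimal set for $\lambda_k$ is open.
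\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Given a bounded open set $D\subset\R^d$, $d\ge 2$, and constants $\Lambda>0$ and $0<m<|D|$, we are interested in the two problems
\begin{gather}
\min\big\{F(\lambda_1(\O),\dots,\lambda_k(\O))+\Lambda|\O|\ :\ \O\subset D\text{ quasi-open},\ |\O|>0\big\},\label{e:P}\\
\min\big\{F(\lambda_1(\O),\dots,\lambda_k(\O))\ :\ \O\subset D\text{ quasi-open},\ 0<|\O|\le m\big\}.\label{e:C}
\end{gather}
The numbers $\lambda_1(\O)\le\lambda_2(\O)\le\cdots$ are the eigenvalues, repeated according to multiplicity, of
\[
Lu:=-\dive(A\nabla u)=\lambda\,b\,u\quad\text{in }\O,\qquad u\in H^1_0(\O).
\]
The symmetric matrix $A$ and the function $b$ are measurable and, for some $\kappa\ge1$,
\begin{equation}\label{e:ell}
\kappa^{-1}\mathrm{Id}\le A\le\kappa\,\mathrm{Id}\qquad\text{and}\qquad\kappa^{-1}\le b\le\kappa\qquad\text{a.e. in }D.
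\end{equation}
On $F:(0,\infty)^k\to\R$ we assume that for each compact interval $J\subset(0,\infty)$ there is $c_J>0$ such that
\begin{equation}\label{e:F}
c_J\sum_{i=1}^k(y_i-x_i)\le F(y)-F(x)\le c_J^{-1}\sum_{i=1}^k(y_i-x_i)
\end{equation}
whenever $x,y\in J^k$ and $x_i\le y_i$ for all $i$. Any $C^1$ function with positive partial derivatives is admissible.

Trey \cite{T1} proved that, for $F=\lambda_1+\dots+\lambda_k$ and H\"older continuous $A$, the first $k$ eigenfunctions on a solution of \eqref{e:P} are locally Lipschitz continuous, so that the solutions are open. Our purpose is to find out which assumptions these conclusions really need. Openness turns out to require no regularity of $A$. Lipschitz continuity only requires the corresponding estimate for the linear equation. We say that $A$ has \emph{gradient estimates} in a set $E\subset D$ if there is $C_E$ such that
\begin{equation}\label{e:G}
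\|\nabla h\|_{L^\infty(B_{r/2}(x))}\le \frac{C_E}{r}\|h\|_{L^\infty(B_r(x))}\qquad\text{whenever }Lh=0\text{ in }B_r(x)\subset E.
\end{equation}
We set $d_\O(x)=\dist(x,\R^d\setminus\O)$ and we denote by $w_\O\in H^1_0(\O)$ the torsion function, which solves $Lw_\O=1$ in $\O$.

\begin{teo}\label{t:main}
Assume \eqref{e:ell} and \eqref{e:F}. Let $\O^*$ be a solution of \eqref{e:P}, or a solution of \eqref{e:C} with $D$ connected. Then $\O^*$ coincides with an open set $\O$ up to a set of zero capacity, and the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item There is $C>0$ such that
\begin{equation}\label{e:growth}
w_\O\le C\Big(1+\frac{w_D}{d_D}\Big)d_\O\qquad\text{in }D.
\end{equation}
In the case of \eqref{e:P} we also have $w_\O\ge C^{-1}d_\O$.
\item Let $u\in H^1_0(\O)$ solve $Lu=f$ in $\O$ with $f\in L^\infty(D)$; in particular, $u$ can be an eigenfunction of any order. Then $|u|\le\|f\|_{L^\infty}w_\O$ and $u$ is locally H\"older continuous in $D$.
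\item If $A$ has gradient estimates in the compact subsets of $D$, then every such $u$ is locally Lipschitz continuous in $D$. If $A$ has gradient estimates in $D$ and $w_D/d_D$ is bounded, then $u$ is Lipschitz continuous in $\R^d$.
\end{enumerate}
\end{teo}

\begin{oss}[On the assumption \eqref{e:G}]
Dong and Kim \cite[Theorem 1.5 and its proof]{DK} showed that \eqref{e:G} holds in compact sets if $A$ has Dini mean oscillation. This means that $\int_0\omega_A(r)\,dr/r<\infty$, where $\omega_A(r)$ is the supremum of the $L^1$ mean oscillations of $A$ on balls of radius $r$; Dini continuous coefficients are a special case. The estimate also holds for some discontinuous coefficients, such as those depending measurably on a single coordinate \cite{CKV}. The last sentence of (iii) applies, for example, if $A\in C^{0,\alpha}(\overline D)$ and $\partial D$ is of class $C^{1,\alpha}$ \cite[Section 8.11]{GT}.
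\end{oss}

For the Laplacian, the Lipschitz continuity of the first $k$ eigenfunctions is due to Brian\c con, Hayouni and Pierre \cite{BHP} when $k=1$, and to Bucur, Mazzoleni, Pratelli and Velichkov \cite{BMPV} for bi-Lipschitz functionals in $\R^d$. The free boundary was then analyzed in \cite{MTV,KL1} and, for H\"older coefficients, in \cite{T2}. Almost-minimizers with H\"older coefficients are treated in \cite{DEST1,T1}. In \cite{BMPV,DEST1,T1} sign-changing functions are controlled by monotonicity formulas of Alt--Caffarelli--Friedman type. De Philippis, Hirsch and Nahon \cite{DHN} recently gave a proof for constant coefficients which avoids such formulas and relies on interior estimates for the derivatives of solutions of the linear equation. Neither tool is available under \eqref{e:ell} alone. In that generality, the only earlier result we know of is due to Snelson and Teixeira \cite{ST}, who obtained openness, and the H\"older continuity and linear growth of the first eigenfunction, for $F=\lambda_1$.

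Among the conditions on the modulus of continuity of $A$, the Dini condition is the optimal one.

\begin{teo}\label{t:dini}
Let $\omega$ be a continuous, concave and non-decreasing function on $[0,2]$ with $\omega(0)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$. Let $D=B_1$, $b=1$ and $F=\lambda_1+\dots+\lambda_k$ with $k\ge2$. There are $\Lambda>0$ and $A$ satisfying \eqref{e:ell} and $|A(x)-A(y)|\le\omega(|x-y|)$ such that \eqref{e:P} has a unique solution, whose second eigenfunction is not locally Lipschitz continuous in $D$.
\end{teo}

There remains the strict monotonicity in \eqref{e:F}, which excludes the classical functional $F=\lambda_k$. For the Laplacian, optimal sets for $\lambda_k$ carry at least one Lipschitz eigenfunction \cite{BMPV} and have a smooth reduced boundary \cite{KL2}; the case $k=2$ in a box is studied in \cite{MTrV}. Whether an open optimal set exists for $k\ge3$ is a well-known question, see the introduction of \cite{KL2}. For variable coefficients the answer is negative, even when they are smooth.

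\begin{teo}\label{t:counter}
Let $d\ge2$, $k\ge2$ and $F=\lambda_k$. There are a spherical shell $D$, coefficients $A,b\in C^\infty(\overline D)$ satisfying \eqref{e:ell}, and constants $\Lambda,m$ such that \eqref{e:P} and \eqref{e:C} have the same solutions, and:
\begin{enumerate}[label=\rm(\roman*)]
\item there is a solution which differs from every open set by a set of positive capacity, and on which one of the first $k$ eigenfunctions is discontinuous in $D$;
\item if $k\ge3$, every solution has these two properties. In particular, the infimum among open sets is not attained.
\end{enumerate}
\end{teo}

For linear functionals this gives a complete classification.

\begin{coro}\label{c:linear}
Let $F=c_1\lambda_1+\dots+c_k\lambda_k$ with $c_i\ge0$ and $c_k>0$. The following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $c_i>0$ for every $i$;
\item for all $D$, $\Lambda$ and smooth $A,b$ satisfying \eqref{e:ell}, every solution of \eqref{e:P} is open up to a set of zero capacity;
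\item for all such data, the first $k$ eigenfunctions on every solution of \eqref{e:P} are locally Lipschitz continuous in $D$.
\end{enumerate}
\end{coro}

The proof of Theorem \ref{t:main} is a reduction to a one-phase problem. We estimate directly only a non-negative combination $\phi$ of eigenfunctions, in the spirit of \cite{AC,BHP}, and then we show that $w_\O\le C\phi$. The comparison of the first $k$ eigenfunctions with a positive one is an idea of Kriventsov and Lin \cite{KL1}, see also \cite{MTV,T2}. There it comes after the Lipschitz estimate, whereas here it is used to prove it. The passage to the torsion function rests on a weak Hardy inequality, obtained from inward variations of the kind used by Bucur \cite{B}.

In Theorem \ref{t:counter} the two nodal domains of an eigenfunction are separated by infinitely many thin cavities, which accumulate on a set of positive capacity. Wild branching sets were constructed in \cite{DEST2} for almost-minimizers of a two-phase functional. Here we need exact global minimizers, and we must also force every optimal set to contain part of the branching set.

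\begin{oss}[On the case of the Laplacian]
Theorem \ref{t:counter} does not decide whether $\lambda_k$ has an open optimal set for the Laplacian. Our coefficients are not analytic, and constant coefficients may behave differently: for the planar two-phase Bernoulli problem with constant coefficients the branching points are locally finite \cite{FSV}.
\end{oss}

\noindent{\bf Notations.}
We write
\[
a(u,v)=\int_DA\nabla u\cdot\nabla v,\qquad a(u)=a(u,u),\qquad (u,v)_b=\int_Db\,uv,\qquad\|u\|_b^2=(u,u)_b.
\]
Sobolev functions are identified with their quasi-continuous representatives, and $H^1_0(\O)$ consists of the functions of $H^1(\R^d)$ which vanish quasi-everywhere (q.e.) outside $\O$. If $\O$ is quasi-open, this space is dense in $L^2(\O)$ and determines $\O$ up to a set of zero capacity; see \cite{HP}. The equation $Lu=f$ in $\O$ means that $a(u,\eta)=\int f\eta$ for all $\eta\in H^1_0(\O)$. Eigenfunctions are orthonormal for $(\cdot,\cdot)_b$, and $F(\O)$ stands for $F(\lambda_1(\O),\dots,\lambda_k(\O))$. We freely use the Caccioppoli, De Giorgi and Harnack estimates \cite[Chapter 8]{GT}, and the following elementary fact:
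\begin{equation}\label{e:iter}
\text{if }0\le y_{n+1}\le C^{n+1}y_n^{1+\alpha}\text{ with }\alpha>0,\text{ and }y_0\text{ is small enough, then }y_n\to0.
\end{equation}

\section{Lipschitz continuity of the eigenfunctions}

In this section we prove Theorems \ref{t:main} and \ref{t:dini}. The function $\phi$ is constructed in Subsection \ref{s:prel}. The optimality of $\O^*$ is exploited in Subsection \ref{s:exch}, by removing a part of $\O^*$ and adding a ball. We deduce the linear growth of $\phi$ in Subsection \ref{s:lin} and the bound $w_{\O^*}\le C\phi$ in Subsection \ref{s:comp}. The constants $c,C>0$ may depend on the data and on $\O^*$, but not on points, radii or test functions.

\subsection{Preliminaries and existence of an optimal set}\label{s:prel}
Existence goes back to Buttazzo and Dal Maso \cite{BD}. We recall the short argument, as in \cite{T1}.

\begin{prop}[Existence]\label{p:exist}
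Let $F$ be continuous and non-decreasing in each variable, with $F(t,\dots,t,s)\to\infty$ as $s\to\infty$ for every $t>0$. Then \eqref{e:P} and \eqref{e:C} have solutions.
\end{prop}

\begin{proof}
Along a minimizing sequence $\O_n$, the first $k$ eigenvalues are bounded, and they are not smaller than $\lambda_1(D)$. Up to a subsequence they converge, and the corresponding eigenfunctions converge weakly in $H^1_0(D)$, in $L^2$ and a.e. to an orthonormal family $V=(v_1,\dots,v_k)$. Let $\O=\{V\ne0\}$. Fatou's lemma gives $|\O|\le\liminf|\O_n|$. The min-max formula, tested with the span of $v_1,\dots,v_i$, gives $\lambda_i(\O)\le\lim\lambda_i(\O_n)$.
\end{proof}

\begin{lm}[Standard estimates]\label{l:std}
Let $\O\subset D$ be quasi-open and let $0\le z\in H^1_0(D)$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $u\in H^1_0(\O)$ solves $Lu=f\in L^2$ in $\O$, then $a(|u|,\eta)\le\int|f|\eta$ for all $0\le\eta\in H^1_0(D)$. Consequently $|u|\le\|f\|_{L^\infty}w_\O$, $w_\O\le w_D\in L^\infty(D)$, and eigenfunctions are bounded.
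\item If $a(z)\le M\int z$, then $a(z)\le CM^2|\{z>0\}|^{1+2/d}$.
\item If $a((z-t)^+)\le M^2|\{z>t\}|$ for all $t\ge0$, then $z\le CM|\{z>0\}|^{1/d}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $T_t(s)=\max(-t,\min(s,t))$. For (a), test the equation with $\eta T_t(u)/t$, where $0\le\eta\in C_c^\infty(D)$, and let $t\to0$. The consequences follow from the maximum principle and \cite[Theorem 8.15]{GT}. The Sobolev inequality in $W^{1,1}$ gives $\int z\le C|\{z>0\}|^{1/2+1/d}a(z)^{1/2}$, which proves (b). In (c), it shows that $y(t)=\int(z-t)^+$ satisfies $y\le CM(-y')^{1+1/d}$ and $y(0)\le CM|\{z>0\}|^{1+1/d}$. Integrating this differential inequality we obtain the claim.
\end{proof}

The next lemma replaces the decomposition into connected components, which is not at our disposal before we know that the set is open.

\begin{lm}[Non-negative eigenfunctions]\label{l:ground}
Let $\O\subset D$ be quasi-open with $|\O|>0$. One can choose the first $k$ eigenfunctions $u_1,\dots,u_k$ and a set $I\subset\{1,\dots,k\}$ so that $u_i\ge0$ for $i\in I$, and so that $u_1,\dots,u_k$ vanish a.e. on the zero set of $\phi=\sum_{i\in I}u_i$.
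\end{lm}

\begin{proof}
Define $Rf\in H^1_0(\O)$ by $L(Rf)=bf$ in $\O$. The operator $R$ on $L^2(\O)$ is compact, self-adjoint and positive definite for $(\cdot,\cdot)_b$, and it preserves positivity. Call $E\subset\O$ invariant if $R$ maps $L^2(E)$ into itself.

If $E$ is invariant and $|E|>0$, the largest eigenvalue of $R$ on $L^2(E)$ has an eigenfunction $\varphi\ge0$, because $(R|f|,|f|)_b\ge(Rf,f)_b$. The functions dominated by a multiple of $\varphi$ are preserved by $R$ and are dense in $L^2(\{\varphi>0\})$. Hence $\{\varphi>0\}$ is invariant, and by self-adjointness so is $E\setminus\{\varphi>0\}$.

We start from $E=\O$ and repeat this step on the remaining set, stopping when this set is negligible or after $k$ steps. We get non-negative eigenfunctions $\varphi_l$ with disjoint invariant positivity sets $E_l$. If the remainder is not negligible, none of its eigenvalues $\lambda$ is smaller than those of $\varphi_1,\dots,\varphi_k$, so it can be discarded. For each $l$, list an eigenbasis of $L^2(E_l)$ by increasing $\lambda$, beginning with $\varphi_l$. Merge these lists by increasing $\lambda$, respecting the order within each list, and keep the first $k$ terms. Then $I$ is the set of positions occupied by the $\varphi_l$.
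\end{proof}

\subsection{Exchange of volume}\label{s:exch}
Until the end of Subsection \ref{s:lip}, $\O^*$ is as in Theorem \ref{t:main}, $\lambda_i=\lambda_i(\O^*)$, and $U=(u_1,\dots,u_k)$, $I$ and $\phi$ are given by Lemma \ref{l:ground}. We set
\[
f_0=b\sum_{i\in I}\lambda_iu_i\qquad\text{and}\qquad\mu=f_0-L\phi\in H^{-1}(D).
\]
Then $0\le f_0\le C\phi$, the functional $\mu$ vanishes on $H^1_0(\O^*)$, and by Lemma \ref{l:std}(a) it is a non-negative Radon measure in $D$. To $z\in H^1_0(\O^*)^k$ we associate the removed set and its cost,
\begin{equation}\label{e:Ze}
Z=\O^*\cap\{U+z=0\}\qquad\text{and}\qquad e=\sum_{i=1}^ka(z_i).
\end{equation}
For $z_i=-T_t(u_i)$ we have $a(z_i)=\lambda_i(u_i,T_t(u_i))_b$, so that
\begin{equation}\label{e:Zt}
Z=Z_t:=\O^*\cap\big\{\max_i|u_i|\le t\big\}\qquad\text{and}\qquad e\le Ct.
\end{equation}

\begin{prop}\label{p:mu}
We have $\mu(B_r(x))\le Cr^{d-1}$ whenever $B_{2r}(x)\subset D$, and $|Z_t|\le Ct^{1/2}$ for every $t>0$. In particular, $\phi>0$ a.e. in $\O^*$.
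\end{prop}

Both bounds come from the following comparison.

\begin{lm}\label{l:exch}
Let $Z,e$ be as in \eqref{e:Ze} and let $B_{2r}(x)\subset D$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\O^*$ solves \eqref{e:P}, then $|Z|\le Ce$ and $\mu(B_r(x))\le Cr^{d-1}$.
\item If $\O^*$ solves \eqref{e:C} and $|B_{2r}|\le|Z|$, then $\mu(B_r(x))^2\le Ce\,r^{d-2}$.
\end{enumerate}
\end{lm}

\begin{proof}
Take $0\le\eta\in C_c^\infty(B_{2r}(x))$ with $\eta=1$ on $B_r(x)$ and $a(\eta)\le Cr^{d-2}$. Since $\mu\in H^{-1}(D)$, the quantity $g=r^{2-d}\mu(B_r(x))^2$ is bounded by a constant. So is $|Z|$, and we may therefore assume that $e$ is smaller than a fixed constant.

Let $V=U+y$, where $y\in H^1_0(D)^k$ has small norm. Consider the matrices $G_{ij}=(v_i,v_j)_b$ and $N_{ij}=a(v_i,v_j)-\lambda_jG_{ij}$. Both $G-\mathrm{Id}$ and $N$ are $O(\|y\|_{H^1})$. The trace of the form $a$ on the span of the $v_i$ equals $\sum\lambda_i+\tr(G^{-1}N)$. If $V\in H^1_0(\tilde\O)^k$, this trace bounds the sum of the first $k$ eigenvalues of $\tilde\O$, whence
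\begin{equation}\label{e:trace}
\sum_{i=1}^k\big(\lambda_i(\tilde\O)-\lambda_i\big)\le2\sum_{i=1}^k\big(a(u_i,y_i)-\lambda_i(u_i,y_i)_b\big)+C\sum_{i=1}^ka(y_i).
\end{equation}

First take $y=z$ and the set $\O'=\O^*\setminus Z$. The linear term vanishes and $\lambda_i(\O')\ge\lambda_i$, so $\lambda_i(\O')\le\lambda_i+C_1e$ for each $i$. Hence $F(\O')\le F(\O^*)+Ce$, which gives the first bound in (i).

Next take $\tilde\O=\O'\cup B_{2r}(x)$, with $y_i=z_i+\eps r^{2-d}\mu(B_r(x))\eta$ for $i\in I$ and $y_i=z_i$ otherwise. Then $\sum a(y_i)\le2e+C\eps^2g$, and the linear term in \eqref{e:trace} is at most $-2\eps g$. For a fixed small $\eps$ we get $\sum(\lambda_i-\lambda_i(\tilde\O))\ge\eps g-Ce$. Moreover, $\lambda_1(D)\le\lambda_i(\tilde\O)\le\lambda_i+C_1e$. Using both inequalities in \eqref{e:F},
\begin{align*}
F(\tilde\O)&\le F(\lambda_1+C_1e,\dots,\lambda_k+C_1e)-c\sum_{i=1}^k\big(\lambda_i+C_1e-\lambda_i(\tilde\O)\big)\\
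&\le F(\O^*)+Ce-cg.
\end{align*}
In (i) we choose $z=0$ and obtain $cg\le\Lambda|B_{2r}|$. In (ii) we have $|\tilde\O|\le m$ and obtain $cg\le Ce$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mu}]
For \eqref{e:P}, the two bounds follow from Lemma \ref{l:exch}(i), \eqref{e:Zt} and $|Z_t|\le|D|$. Suppose that $\O^*$ solves \eqref{e:C}.

The gradient of $g_t=\max_i|T_t(u_i)|$ vanishes a.e. outside $Z_t$, and $a(g_t)\le Ct$. For $t\le1$ the Poincar\'e inequality gives
\[
t\int g_1\le\int g_t\le C\int|\nabla g_t|\le C(t|Z_t|)^{1/2},
\]
that is, $|Z_t|\ge ct$. For small $r$ we can thus apply Lemma \ref{l:exch}(ii) to $Z_t$ with $t=Cr^d$, and we get $\mu(B_r(x))\le Cr^{d-1}$. For the other radii this follows from $\mu(B_r(x))^2\le Cr^{d-2}$.

Now let $\vartheta\in[0,1)$, and suppose that for every small $r$ there is a ball $B_{2r}(x)\subset D$ with $\mu(B_r(x))\ge cr^{d-\vartheta}$. Taking for $r$ a fixed small multiple of $|Z|^{1/d}$ in Lemma \ref{l:exch}(ii), we find
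\begin{equation}\label{e:theta}
|Z|^{1+2(1-\vartheta)/d}\le Ce\qquad\text{for all }Z,e\text{ as in \eqref{e:Ze}}.
\end{equation}
The measure $\mu$ is not zero. Otherwise $\phi$ would be a non-negative supersolution in the connected set $D$, hence positive a.e. in $D$, in contradiction with $m<|D|$. Covering a compact set of positive measure $\mu$ by $Cr^{-d}$ balls of radius $r$, we see that $\vartheta=0$ is admissible. Thus $|Z_t|^{1+2/d}\le Ct$, and $|Z_t|\le Ct^{1/2}$ because $d\ge2$.

Finally, letting $t\to0$ we get $U\ne0$ a.e. in $\O^*$, and Lemma \ref{l:ground} gives the last claim.
\end{proof}

\subsection{Continuity and linear growth of $\phi$}\label{s:lin}
We use the following inequality of Meyers and Ziemer \cite{MZ}: if a non-negative measure $\nu$ satisfies $\nu(B_r(y))\le Mr^{d-1}$ for all balls, then $\int|\eta|\,d\nu\le C_dM\int|\nabla\eta|$ for all $\eta\in C_c^\infty(\R^d)$.

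\begin{prop}\label{p:lin}
The function $\phi$ is continuous in $D$. If $\phi(x_0)=0$ and $B_{4R}(x_0)\subset D$, then $\phi\le CR$ in $\overline{B_{R/2}(x_0)}$.
\end{prop}

\begin{proof}
Let $B=B_R(x_0)$ be any ball with $B_{4R}(x_0)\subset D$, and let $h\ge0$ solve $Lh=0$ in $B$ with $h-\phi\in H^1_0(B)$. By Proposition \ref{p:mu}, the Meyers--Ziemer inequality applies to the restriction of $\mu+f_0\,dx$ to $B$. Hence
\[
|a(\phi-h,\eta)|\le C\int|\nabla\eta|\qquad\text{for every }\eta\in H^1_0(B).
\]
Taking $\eta=(\pm(\phi-h)-t)^+$ and using Lemma \ref{l:std}(c), we get $|\phi-h|\le CR$ a.e. in $B$. Since $h$ is continuous and $R$ is arbitrarily small, the essential oscillation of $\phi$ at each point of $D$ is zero, so $\phi$ is continuous. If $\phi(x_0)=0$, then $h(x_0)\le CR$, and the Harnack inequality for $h$ ends the proof.
\end{proof}

From now on we set $\O=\{x\in D:\phi(x)>0\}$. This set is open and is contained in $\O^*$ up to a set of zero capacity. In particular, $\mu(\O)=0$.

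\subsection{Comparison with the torsion function}\label{s:comp}

\begin{prop}\label{p:comp}
We have $w_{\O^*}\le C\phi$.
\end{prop}

We first treat the functions $u_1,\dots,u_k$, adapting the idea of \cite{KL1}.

\begin{lm}\label{l:KL}
The function $v=|u_1|+\dots+|u_k|$ satisfies $v\le C\phi$.
\end{lm}

\begin{proof}
For $M>0$ let $E_M=\{v>M\phi\}$, $\Theta(M)=\|v\ind_{E_M}\|_{L^\infty}$ and $z=(v-M\phi)^+$. For $t\ge0$ the function $\eta=(z-t)^+$ belongs to $H^1_0(\O^*)$, so $a(\phi,\eta)\ge0$. By Lemma \ref{l:std}(a),
\[
a(\eta)=a(v-M\phi,\eta)\le C\Theta(M)\int\eta.
\]
Parts (b) and (c) of the same lemma give $z\le C\Theta(M)|E_M|^{2/d}$. If $0<\theta\le1$, then $z\ge\theta v/2$ on $E_{(1+\theta)M}$. Moreover, $E_M\subset Z_{\Theta(M)}$ up to a negligible set. By Proposition \ref{p:mu},
\[
\Theta((1+\theta)M)\le C\theta^{-1}\Theta(M)|E_M|^{2/d}\le C\theta^{-1}\Theta(M)^{1+1/d}.
\]
As $M\to\infty$ we have $|E_M|\to0$, so $\Theta(M)\to0$ by the first inequality. Take $M_0$ large and $M_{n+1}=(1+2^{-n})M_n$. The sequence $M_n$ is bounded, and $\Theta(M_n)\to0$ by \eqref{e:iter}. Therefore $\Theta(\sup_nM_n)=0$.
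\end{proof}

This argument does not apply to the torsion function, whose right-hand side is not small near the boundary. We replace it with an inequality of Hardy type.

\begin{lm}[Weak Hardy inequality]\label{l:hardy}
Let $p=1$ for \eqref{e:P} and $p=1+\frac3{2d}$ for \eqref{e:C}. For every bounded non-negative $\psi\in H^1_0(\O^*)$,
\[
|\{\psi>\phi\}|^p\le C\,a(\psi).
\]
\end{lm}

\begin{proof}
We claim that $|Z|^p\le Ce$ for all $Z,e$ as in \eqref{e:Ze}. For \eqref{e:P} this is Lemma \ref{l:exch}(i). For \eqref{e:C} we have to show that $\vartheta=1/4$ is admissible in \eqref{e:theta}.

Fix a compact set $K\subset D\cap\{\phi=0\}$ with $\mu(K)>0$. For small $r$, let $(x_n)$ be a maximal $r$-separated subset of $K$. By Proposition \ref{p:lin} and Lemma \ref{l:KL}, we have $|U|\le C\phi\le Cr$ in the balls $B_{4r}(x_n)$. These balls have bounded overlap, so
\[
\sum_n|\O\cap B_{4r}(x_n)|\le C|Z_{Cr}|\le Cr^{1/2}.
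\]
Since $L\phi\le C\phi$ in $D$, the Caccioppoli inequality and the local bound for subsolutions with exponent $1/3$ \cite[Theorem 4.1]{HL} give
\[
\mu(B_r(x_n))\le Cr^{d-2}\sup_{B_{2r}(x_n)}\phi,\qquad\sup_{B_{2r}(x_n)}\phi^{1/3}\le Cr^{-d}\int_{B_{4r}(x_n)}\phi^{1/3}.
\]
Consequently $\sum_n\mu(B_r(x_n))^{1/3}\le Cr^{\frac{d-1}3-d+\frac12}=Cr^{-\frac23(d-\frac14)}$, and
\[
\mu(K)\le Cr^{-\frac23(d-\frac14)}\max_n\mu(B_r(x_n))^{2/3}.
\]
Thus $\mu(B_r(x_n))\ge cr^{d-1/4}$ for some $n$, and the claim is proved.

Now let $\eps>0$, $g=\psi/(\phi+\eps)$ and $\zeta=\min(g,1)$. Since $0\le\psi g\in H^1_0(\O^*)$, Picone's identity gives
\[
a(\psi)=\int(\phi+\eps)^2A\nabla g\cdot\nabla g+a(\phi,\psi g)\ge\int\phi^2A\nabla\zeta\cdot\nabla\zeta.
\]
Take $z_i=-\zeta u_i$. Testing the equation of $u_i$ with $\zeta^2u_i$, and using $|u_i|\le C\phi$ and $\phi\zeta\le\psi$, we get
\[
a(z_i)=\int u_i^2A\nabla\zeta\cdot\nabla\zeta+\lambda_i\|\zeta u_i\|_b^2\le Ca(\psi).
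\]
The corresponding set $Z$ contains $\{\psi\ge\phi+\eps\}$. We apply the claim and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comp}]
Let $y(M)=|\{w_{\O^*}>M\phi\}|$ and $\psi=(w_{\O^*}-M\phi)^+$. Then $a(\psi)\le\int\psi$, so $a(\psi)\le Cy(M)^{1+2/d}$ by Lemma \ref{l:std}(b). Lemma \ref{l:hardy}, applied to $\psi/\theta$, gives
\[
y(M+\theta)^p\le C\theta^{-2}y(M)^{1+2/d}\qquad\text{for all }M,\theta>0.
\]
We have $p<1+2/d$, and $y(M)\to0$ as $M\to\infty$ because $\phi>0$ a.e. in $\O^*$. For large $M$, \eqref{e:iter} applies to $y_n=y(M+1-2^{-n})$ and yields $y(M+1)=0$.
\end{proof}

\subsection{Lipschitz continuity}\label{s:lip}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:std}(a) and Proposition \ref{p:comp}, each eigenfunction of $\O^*$ is dominated by a multiple of $\phi$ a.e., hence q.e. The eigenfunctions span a dense subspace of $H^1_0(\O^*)$. So $H^1_0(\O^*)=H^1_0(\O)$, and $\O^*=\O$ up to a set of zero capacity.

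(i) Let $x\in\O$ and $r=d_\O(x)$. If $10r\le d_D(x)$, we apply Proposition \ref{p:lin} with $R=2r$ at a point of $\partial\O$ nearest to $x$, and we get $w_\O(x)\le C\phi(x)\le Cr$. Otherwise, $w_\O(x)\le w_D(x)\le10r\,w_D(x)/d_D(x)$. This proves \eqref{e:growth}.

For the lower bound, recall that $0\le L\phi\le C\phi$ in $B_r(x)$. By the Harnack inequality, $\phi<C_0\phi(x)$ in $B_{r/2}(x)$. Let $\psi$ be $C_0\phi(x)$ times a cut-off function between $B_{r/2}(x)$ and $B_r(x)$. Lemma \ref{l:hardy} with $p=1$ gives $r^d\le C\phi(x)^2r^{d-2}$. Hence $r\le C\phi(x)\le Cw_\O(x)$.

(ii) By Lemma \ref{l:std}(a) and (i), we have $|u|\le\|f\|_{L^\infty}w_\O\le Cd_\O$ on each compact subset of $D$; the constants now depend on this set and on $f$. Let $x,y$ lie in such a set. If $d_\O(x)\le4|x-y|$, then $|u(x)|+|u(y)|\le C|x-y|$. Otherwise set $r=d_\O(x)/2$, so that $y\in B_{r/2}(x)$. In $B_r(x)$ we have $Lu=f$ and $|u|\le Cr$, and De Giorgi's estimate gives
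\begin{equation}\label{e:DG}
|u(x)-u(y)|\le Cr^{1-\alpha}|x-y|^\alpha
\end{equation}
for some $\alpha=\alpha(d,\kappa)\in(0,1)$.

(iii) It suffices to obtain \eqref{e:DG} with $\alpha=1$. Let $B^n=B_{2^{-n}r}(x)$, and let $h_n$ solve $Lh_n=0$ in $B^n$ with $h_n-u\in H^1_0(B^n)$. By Lemma \ref{l:std}(b) and (c), $|u-h_n|\le C4^{-n}r^2$ in $B^n$. By \eqref{e:G}, we have $|\nabla h_0|\le C$ in $B^1$ and $|\nabla(h_{n+1}-h_n)|\le C2^{-n}r$ in $B^{n+2}$. Thus $|\nabla h_n|\le C$ in $B^{n+1}$, and the oscillation of $u$ in $B^{n+1}$ is at most $C2^{-n}r$, as required. Under the global assumptions, $|u|\le Cd_\O$ in $\R^d$ and all the constants are uniform in $x,y\in\R^d$.
\end{proof}

\subsection{Optimality of the Dini condition}
We use coefficients of the type considered by Jin, Maz'ya and Van Schaftingen \cite{JMV}.

\begin{proof}[Proof of Theorem \ref{t:dini}]
Let
\[
A(x)=\mathrm{Id}-\eps\,\omega(|x|)\Big(\mathrm{Id}-\frac{x\otimes x}{|x|^2}\Big).
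\]
By concavity, $\omega(r)\min(1,t/r)\le\omega(t)$ and $|\omega(r)-\omega(t)|\le\omega(|r-t|)$. So for small $\eps>0$ the matrix $A$ has modulus of continuity $\omega$, and $\frac12\mathrm{Id}\le A\le\mathrm{Id}$.

We separate variables. The radial eigenfunctions of $D$ are those of the Laplacian. In particular, the first eigenfunction $u_1>0$ satisfies $u_1^2+|\nabla u_1|^2\ge c$ in $D$. Let $v\ge0$ be a first eigenfunction of a quasi-open set $\O\subset D$. Expanding $v$ in the eigenbasis of $D$ and using $\lambda_1(D)<\lambda_2(D)$, we get
\[
\lambda_1(\O)-\lambda_1(D)\ge c\|v-u_1\|_{H^1}^2\ge c'|D\setminus\O|.
\]
Let $\Lambda<c'$. If $\O$ is optimal, the left-hand side is at most $\Lambda|D\setminus\O|$. Hence $v=u_1$, and $\O=D$ up to a set of zero capacity.

Since $A\le\mathrm{Id}$, the eigenvalue $\lambda_2(D)$ is not larger than the second eigenvalue of the Laplacian, so it is not a radial one. It therefore corresponds to spherical harmonics of degree one: $u_2(x)=g(|x|)\,x\cdot\xi$ with $|\xi|=1$, $g>0$ and
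\[
(r^{d+1}g')'=-\big(\lambda_2(D)r^2+(d-1)\eps\,\omega(r)\big)r^{d-1}g.
\]
The function $r^{d+1}g'$ is decreasing. If it were positive somewhere, $g$ would tend to $-\infty$ at $0$. So $g'\le0$, and an integration over $(r/2,r)$ gives $g'(r)/g(r)\le-c\,\omega(r/2)/r$. Hence $g(r)\to\infty$ as $r\to0$, and $u_2$ is not Lipschitz continuous near the origin.
\end{proof}

\section{Optimal sets which are not open}

In this section we prove Theorem \ref{t:counter} and Corollary \ref{c:linear}. We start from an operator with separated variables and open a prescribed family of cavities along the nodal set of an eigenfunction (Subsection \ref{s:coef}). We show that the perturbed eigenfunction is the unique minimizer, up to its sign, of a constrained two-phase problem (Subsection \ref{s:min}). We then adjust a parameter so that every optimal set carries a second eigenfunction, which does not vanish between the cavities (Subsection \ref{s:end}).

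\subsection{Construction of the coefficients}\label{s:coef}
Let $S$ be the unit sphere of $\R^d$. We use the coordinates $s=|x|^d/d-2\pi$ and $\sigma=x/|x|$, in which $dx=ds\,d\sigma$, and we take $D=(-\pi,\pi)\times S$. The words \emph{even} and \emph{odd} refer to the variable $s$.

Fix open caps $P_0,\dots,P_{k-1}\subset S$ such that the concentric caps $3P_j$ of triple radius are disjoint, and fix an open cap $P\Subset P_0$. Choose smooth functions from $S$ to $[0,1]$ as follows:
\begin{itemize}
\item $\chi$ is supported in $P_1\cup\dots\cup P_{k-1}$ and is not identically zero on any of these caps;
\item $\zeta=1$ on $P_0\cup\dots\cup P_{k-1}$, and $\zeta$ is supported in $2P_0\cup\dots\cup2P_{k-1}$;
\item for $1\le j\le k-1$, $f_j=1$ on $2P_j$, and $f_j$ is supported in $3P_j$.
\end{itemize}
By the Poincar\'e inequality we can fix $K\ge4$, and then $\tau_0\in(0,1)$, so that for $1\le j\le k-1$
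\begin{gather}
\int_{P_j}\chi f^2\le\frac K2\int_{P_j}|\nabla_\sigma f|^2\qquad\text{whenever }\int_{P_j}\chi f=0,\label{e:K}\\
\tau_0\int_S|\nabla_\sigma f_j|^2\le\frac12\int_{P_j}\chi.\label{e:tau}
\end{gather}
For parameters $\delta\in(0,1)$ and $\tau\in[\tau_0,K]$, we define $A$ through its quadratic form
\[
a(v)=\int_D(\chi+\delta)v_s^2+\gamma|\nabla_\sigma v|^2,\qquad\gamma=K\zeta+\tau(1-\zeta).
\]
This matrix is smooth and uniformly elliptic on $\overline D$. We set
\[
\beta=K/\delta,\qquad s_0=1/240,\qquad T=(-s_0,s_0)\times P_0,
\]
and, once $b$ is chosen, $Q(u,v)=a(u,v)-(u,v)_b$ and $Q(v)=Q(v,v)$. For $b=\chi+\delta$, the function $\sin s$ is an eigenfunction on $D$ with eigenvalue $1$. We now perturb it.

\begin{lm}[Opening of the cavities]\label{l:cav}
Fix $\delta$, and let $0\le h_0\in C^\infty(S)$ be supported in $\overline P$. For $\eps>0$ set $h=\eps h_0$ and $G=\{|s|<h(\sigma)\}$. If $\eps$ is small, then $G\subset T$, and there are an even function $b\in C^\infty(\overline D)$ and an odd Lipschitz function $u\in H^1_0(D)$, both independent of $\tau$, with the following properties.
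\begin{enumerate}[label=\rm(\alph*)]
\item Outside $T$ we have $u=\sin s$ and $b=\chi+\delta$. In $T$ we have $|u|\le1$ and $\delta/2\le b\le2\delta$, and $b\to\delta$ uniformly as $\eps\to0$.
\item $u=0$ for $|s|\le h$, $u>0$ for $s>h$, and $u_s\ge1/2$ for $h<|s|<1$.
\item $u_s^2+\beta|\nabla_\sigma u|^2\ge1-u^2-s_0|u|$ a.e. in $T\setminus G$.
\item There are functions $p,H$ and a vector field $Y$ tangent to $S$, all defined on $G$, such that $p\ge1/2$, $p^2+\beta|Y|^2=1$, $|H|\le s_0$ and
\[
Q(u,v)=-\delta\int_G\big(p\,v_s+\beta\,Y\cdot\nabla_\sigma v+Hv\big)\qquad\text{for every }v\in H^1_0(D).
\]
\end{enumerate}
\end{lm}

\begin{proof}
Let $W_\theta=(1+\beta\theta^2|\nabla_\sigma h|^2)^{1/2}$ for $|\theta|\le1$, and let $\mathcal L=\partial_s^2+\beta\Delta_\sigma+1$. For $\sigma\in P_0$ we have $L=\delta(1-\mathcal L)$. In the variables $(y,\sigma)$, where $y=s-h(\sigma)$,
\[
\mathcal L=W_1^2\partial_y^2-2\beta\nabla_\sigma h\cdot\nabla_\sigma\partial_y-\beta(\Delta_\sigma h)\partial_y+\beta\Delta_\sigma+1.
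\]
Hence there is a unique formal series $\sum c_n(\sigma,\eps)y^n$ annihilated by $\mathcal L$ with $c_0=0$ and $c_1=1/W_1$. The $c_n$ are smooth. They agree with the Taylor coefficients of $y\mapsto\sin(y+h)$ when $\eps=0$ or $\sigma\notin\overline P$. By Borel's lemma there is a smooth function $g(y,\sigma,\eps)$, supported in $\{|y|\le s_0/2,\ \sigma\in\overline P\}$, such that
\[
\tilde u=\sin(y+h)+\eps g
\]
has this series as its Taylor series at $y=0$. Then $\mathcal L\tilde u=\eps\mathcal R$, where $\mathcal R$ is smooth, satisfies the same support condition as $g$, and vanishes to infinite order at $y=0$.

For small $\eps$ we have $h<s_0/2$ and, since $\cos1>1/2$, also $\tilde u_s\ge1/2$ for $h\le s\le1$. Set $u=\tilde u$ and $b=\chi+\delta-\delta\eps\mathcal R/\tilde u$ for $s>h$. Extend $u$ oddly and $b$ evenly to $s<-h$, and put $u=0$ and $b=\chi+\delta$ for $|s|\le h$. The function $\ind_{\{y>0\}}\mathcal R/\tilde u$ is smooth, and it is bounded uniformly in $\eps$. Its reflection has the same properties, so $b$ is smooth. Properties (a) and (b) follow, and $Lu=bu$ for $|s|>h$.

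The smooth function $\tilde u_s^2+\beta|\nabla_\sigma\tilde u|^2+\tilde u^2-1$, with derivatives taken in the variables $(s,\sigma)$, vanishes for $y=0$ and for $\eps=0$. Its modulus is thus at most $C\eps y\le2C\eps u$ for $h<s<s_0$, which gives (c) for small $\eps$.

It is enough to prove (d) for $v\in C_c^\infty(D)$. Let $\Phi(\theta)=\int_Sv(\theta h(\sigma),\sigma)W_\theta\,d\sigma$. We integrate by parts in $\{s>h\}$ and in $\{s<-h\}$. The boundary terms cancel where $h=0$, and we are left with
\[
Q(u,v)=-\delta\big(\Phi(1)-\Phi(-1)\big).
\]
Put $Y_\theta=-\theta\nabla_\sigma h/W_\theta$, so that $\partial_\theta W_\theta=-\beta Y_\theta\cdot\nabla_\sigma h$. An integration by parts on $S$ gives
\[
\Phi'(\theta)=\int_Sh\Big(\frac{v_s}{W_\theta}+\beta Y_\theta\cdot\nabla_\sigma v+\beta v\dive_\sigma Y_\theta\Big)\Big|_{s=\theta h}\,d\sigma.
\]
Integrating over $\theta\in(-1,1)$, we obtain (d) with $p=1/W_\theta$, $Y=Y_\theta$ and $H=\beta\dive_\sigma Y_\theta$, evaluated at $\theta=s/h$. The bounds on $p$ and $H$ hold for small $\eps$.
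\end{proof}

\subsection{Minimality of the perturbed eigenfunction}\label{s:min}
We introduce the $k-1$ linear forms
\[
\ell_j(v)=\int_{(-\pi,\pi)\times P_j}\chi\,v\cos(s/2),\qquad1\le j\le k-1.
\]
They vanish on odd functions. In this subsection the constants do not depend on $\delta$, $\tau$, $h_0$ or $\eps$.

\begin{prop}\label{p:min}
There is $\delta_0>0$ with the following property. Let $\delta\le\delta_0$, $\tau\in[\tau_0,K]$, and let $G,u,b$ be as in Lemma \ref{l:cav}. If $v\in H^1_0(D)$ satisfies $\ell_j(v)=0$ for all $j$, $\|v\|_b=\|u\|_b$ and $v\ne\pm u$, then
\[
Q(v)+\delta|\{v\ne0\}|>\delta|D\setminus G|.
\]
\end{prop}

The errors in the proof are of order $\delta$. They will be absorbed by the form
\[
Q_0(z)=\int_{D\setminus T}\chi(z_s^2-z^2)+\gamma|\nabla_\sigma z|^2.
\]

\begin{lm}\label{l:coer}
There is $c_0>0$ such that $Q_0(z)\ge c_0\int_{D\setminus T}z^2$ whenever $z\in H^1_0(D)$, $\ell_j(z)=0$ for all $j$, and $\int_D\chi z\sin s=0$. The same holds if $T$ is replaced throughout by the empty set.
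\end{lm}

\begin{proof}
Write $z=\pi^{-1/2}\sum_{n\ge1}z_n(\sigma)\sin(n(s+\pi)/2)$ and $\mathcal E=\int_{D\setminus T}\gamma|\nabla_\sigma z|^2$. For each $n$ we have $\mathcal E\ge\int_{S\setminus P_0}\gamma|\nabla_\sigma z_n|^2$. The constraints say that $\int_{P_j}\chi z_1=0$ for all $j$ and that $\int_S\chi z_2=0$. So $\int_S\chi z_1^2\le\mathcal E/2$ by \eqref{e:K}, and $\int_S\chi z_2^2\le C\mathcal E$ by the Poincar\'e inequality on the connected set $S\setminus P_0$. Therefore
\[
Q_0(z)=\sum_{n\ge1}\Big(\frac{n^2}4-1\Big)\int_S\chi z_n^2+\mathcal E\ge\frac14\sum_{n\ne2}\int_S\chi z_n^2+\frac{\mathcal E}2\ge c\int_{D\setminus T}\chi z^2+|\nabla_\sigma z|^2.
\]
Each slice $\{s=\text{const}\}$ of $D\setminus T$ is either $S$ or $S\setminus P_0$. The Poincar\'e inequality on these slices concludes the proof, which is unchanged when $T=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:min}]
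We may assume that $(u,v)_b\ge0$. Let $w=v-u$. Since $Q(u)=0$ by Lemma \ref{l:cav}(d), the difference between the two sides of the inequality is
\[
\mathcal D=a(w)-\|w\|_b^2+2Q(u,v)+\delta|G\cap\{v\ne0\}|-\delta|\{v=0\}\setminus G|,
\]
where all sets are taken inside $D$. Extend $p$ by $p=u_s$ outside $G$, and set $q=|v_s-p|\ind_{\{v\ne0\}}$. We recall that $\nabla v=0$ a.e. on $\{v=0\}$.

\smallskip\noindent{\bf Step 1: pointwise bounds.} We complete squares, as in the convexification of Kohn and Strang \cite{KS}. In $G$ we have $w=v$, and by Lemma \ref{l:cav}(d)
\[
v_s^2+\beta|\nabla_\sigma v|^2-2pv_s-2\beta Y\cdot\nabla_\sigma v+\ind_{\{v\ne0\}}=q^2+\beta|\nabla_\sigma v-Y|^2\ind_{\{v\ne0\}}\ge q^2.
\]
In $T\setminus G$, Lemma \ref{l:cav}(c) gives
\[
w_s^2+\beta|\nabla_\sigma w|^2-\ind_{\{v=0\}}\ge q^2-w^2-s_0|u|\ind_{\{v=0\}}.
\]
Outside $T$ we have $u_s^2+u^2=1$, so $w_s^2-\ind_{\{v=0\}}\ge q^2-w^2$. Adding these bounds and using Lemma \ref{l:cav}(a), we obtain
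\begin{equation}\label{e:step1}
\mathcal D\ge Q_0(w)+\delta\Big(\int_Dq^2-2\int_{D\setminus T}w^2-3\int_Tw^2-s_0\int_{T\cap\{v=0\}}|u|-2s_0\int_G|v|\Big).
\end{equation}

\smallskip\noindent{\bf Step 2: estimates along lines.} Fix $\sigma\in P_0$ such that $v(\cdot,\sigma)\in H^1(-\pi,\pi)$, and set
\[
M=\int_{-1}^1q\,ds+2\int_{\frac12<|s|<1}|w|\,ds.
\]
We have $\partial_s|w|\ge-q$ a.e. on $(h,1)$. Indeed, $|w_s|=q$ where $v\ne0$, while $\partial_s|w|=u_s>0$ a.e. where $v=0$. We integrate from $s$ to $s'$ and average over $s'\in(\frac12,1)$. Arguing symmetrically for negative $s$, we find
\[
|w|\le M\qquad\text{for }h\le|s|\le\tfrac12.
\]
If $h<|s|<s_0$ and $v=0$, then $\frac12(|s|-h)\le|u|=|w|\le M$. These points thus form a set of length at most $4M$, and $\int_{-s_0}^{s_0}|u|\ind_{\{v=0\}}\,ds\le4M^2$.

On $(-h,h)$ we have $v_s\ge\frac12\ind_{\{v\ne0\}}-q$, and $|v(\pm h)|\le M$. So on this interval $|v|\le2M$ and $\{v\ne0\}$ has length at most $6M$. Hence $\int_{-h}^h|v|\,ds\le12M^2$. Altogether,
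\[
4\int_{-s_0}^{s_0}w^2+s_0\int_{-s_0}^{s_0}|u|\ind_{\{v=0\}}+2s_0\int_{-h}^h|v|\le60s_0M^2=\frac{M^2}4\le\int_{-1}^1q^2+2\int_{\frac12<|s|<1}w^2.
\]
We integrate over $P_0$ and insert the result in \eqref{e:step1}:
\begin{equation}\label{e:step2}
\mathcal D\ge X-4\delta\int_{D\setminus T}w^2,\qquad\text{where}\qquad X=Q_0(w)+\delta\int_Tw^2.
\end{equation}

\smallskip\noindent{\bf Step 3: conclusion.} Choose $\alpha\in\R$ such that $z=w-\alpha u$ satisfies $\int_D\chi z\sin s=0$. Since $u=\sin s$ outside $T$, we have $Q_0(w)=Q_0(z)\ge c_0\int_{D\setminus T}z^2$ by Lemma \ref{l:coer}. Let $N=\|u\|_b^2\ge\pi\int_S\chi$ and $t=(u,v)_b/N\in[0,1]$. Then
\[
\|w\|_b^2=2N(1-t)\le2N(1-t^2)\le2\|z\|_b^2,
\]
because $N(1-t^2)$ is the squared distance from $w$ to $\R u$. As $\alpha u=w-z$, it follows that
\[
\alpha^2\le C\|z\|_b^2\le C\Big(\int_{D\setminus T}z^2+\delta\int_Tw^2+\delta\alpha^2\Big).
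\]
For small $\delta_0$ this gives $\alpha^2\le CX$, and then $\int_{D\setminus T}w^2\le CX$. In particular $X>0$, since $w\ne0$. Decreasing $\delta_0$, we deduce from \eqref{e:step2} that $\mathcal D\ge X/2>0$.
\end{proof}

\subsection{Non-existence of open optimal sets}\label{s:end}
Fix $\delta\le\delta_0$. Given $G$, consider the closed space
\[
\HH=\{v\in H^1_0(D):v=0\text{ a.e. in }G\}.
\]
It equals $H^1_0(\O^*)$ for the quasi-open set $\O^*=\bigcup_n\{v_n\ne0\}$, where $(v_n)$ is a dense sequence in $\HH$. Since $u\in\HH$, we have $|\O^*|=|D\setminus G|$. The eigenvalue problem on $\O^*$ splits into an even and an odd part. By Lemma \ref{l:cav}(d), $u$ is an odd eigenfunction with eigenvalue $1$. By Proposition \ref{p:min}, $Q(v)>0$ for all odd $v\in\HH\setminus\R u$. Hence all the other odd eigenvalues are larger than $1$.

\begin{lm}[Choice of the cavities]\label{l:choice}
One can choose $h_0$ and $\eps$ in Lemma \ref{l:cav} so that $\{0\}\times P\subset\overline G$ and so that, for every $\tau\in[\tau_0,K]$, every even eigenfunction on $\O^*$ with eigenvalue at most $1$ has a non-zero trace on $\{0\}\times P$.
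\end{lm}

\begin{proof}
Let $(\sigma_i)_{i\ge1}$ be dense in $P$, and let $n\ge1$. Points have zero capacity, since $d\ge2$. So there are $r_i>0$, open caps $O_i\subset P$ centered at $\sigma_i$, and $\xi_n\in H^1_0(D)$ such that $\|\xi_n\|_{H^1}\le1/n$ and $\xi_n=1$ on $\bigcup_i(-r_i,r_i)\times O_i$. Take smooth functions $0\le g_i\le2^{-i}r_i$ with $\{g_i>0\}=O_i$, so small that $h_0=\sum g_i$ converges in $C^\infty(S)$. Then take $\eps<1$ so small that Lemma \ref{l:cav} applies and $|b-\chi-\delta|\le1/n$. With these choices $\{0\}\times P\subset\overline G$ and $\xi_n=1$ on $G$.

Suppose that the conclusion fails for every $n$, with parameter $\tau_n$ and normalized eigenfunction $\psi_n$. Up to a subsequence, $\tau_n\to\tau$, the eigenvalues tend to some $\lambda\le1$, and $\psi_n$ converges weakly in $H^1_0(D)$ to an even function $\psi\ne0$ with zero trace on $\{0\}\times P$. If $\eta\in C_c^\infty(D)$, then $(1-\xi_n)\eta$ is an admissible test function for $\psi_n$, and it tends to $\eta$ in $H^1$. Hence $L\psi=\lambda(\chi+\delta)\psi$ in the whole of $D$.

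Expand $\psi$ in the variable $s$ as in Lemma \ref{l:coer}. Since $\psi$ is even and $\lambda<9/4$, only the first term survives: $\psi=f(\sigma)\cos(s/2)$, where
\[
-\dive_\sigma(\gamma\nabla_\sigma f)=(\lambda-\tfrac14)(\chi+\delta)f\quad\text{on }S,\qquad f=0\quad\text{on }P.
\]
On a connected manifold, a solution of a linear second order elliptic equation with smooth coefficients which vanishes on a non-empty open set is identically zero \cite{Ar}. Thus $\psi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Take $G,u,b$ as in Lemma \ref{l:choice}. Set $N=\|u\|_b^2$, $\Lambda=\delta/N$ and $m=|D\setminus G|$.

\smallskip\noindent{\bf Step 1: choice of $\tau$.} Let $\nu(\tau)$ be the $(k-1)$-th even eigenvalue of $\O^*$. It depends continuously on $\tau$. The $k-1$ even functions $f_j(\sigma)\cos(s/2)$ belong to $\HH$ and have disjoint supports, so $\nu(\tau_0)\le\frac14+\frac12<1$ by \eqref{e:tau}. If $k=2$ we take $\tau=\tau_0$.

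Let $k\ge3$. For $\tau=K$ we have $\gamma=K\ge4$. As $\chi+\delta\le2$, the second eigenvalue of $-(\chi+\delta)^{-1}K\Delta_\sigma$ on $S$ is at least $2$. By separation of variables, the second even eigenvalue of $D$ with weight $\chi+\delta$ is at least $9/4$. Since $b\le2(\chi+\delta)$, we get $\nu(K)\ge9/8$. We can therefore choose $\tau$ with $\nu(\tau)=1$.

In both cases, counting also the odd eigenfunction $u$, we have $\lambda_k(\O^*)\le1$.

\smallskip\noindent{\bf Step 2: the optimal sets.} Let $\O\subset D$ be quasi-open with $|\O|>0$, and let $V$ be the span of its first $k$ eigenfunctions. There is $v\in V$ with $\|v\|_b^2=N$ and $\ell_j(v)=0$ for $1\le j\le k-1$. By Proposition \ref{p:min},
\[
N(\lambda_k(\O)-1)+\delta|\O|\ge Q(v)+\delta|\{v\ne0\}|\ge\delta m.
\]
Hence $\O^*$ solves \eqref{e:P}. If $\O$ is any solution, equality holds throughout, so $v=\pm u$ and
\begin{equation}\label{e:opt}
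\lambda_k(\O)=1,\qquad|\O|=m,\qquad|\O\cap G|=0.
\end{equation}
It follows that \eqref{e:P} and \eqref{e:C} have the same solutions.

\smallskip\noindent{\bf Step 3: an even eigenfunction.} Let $\O=\O^*$ if $k=2$, and let $\O$ be any solution if $k\ge3$. We claim that $V$ contains an even eigenfunction $\psi$ of $\O^*$ with eigenvalue at most $1$. For $k=2$ we take the first eigenfunction, which is even because $\nu(\tau_0)<1$.

For $k\ge3$, \eqref{e:opt} shows that $V\subset\HH$ and that $Q\le0$ on $V$. By the choice of $\tau$, the set $\O^*$ has at most $k-2$ eigenvalues smaller than $1$. So there is $\psi\in V\setminus\{0\}$ orthogonal to the corresponding eigenfunctions and to $u$. Since $Q(\psi)\le0$, it is an eigenfunction of $\O^*$ with eigenvalue $1$. Its odd part is a multiple of $u$, and hence is zero.

\smallskip\noindent{\bf Step 4: conclusion.} By Lemma \ref{l:choice}, the trace of $\psi$ on $\{0\}\times P\subset\overline G$ is not zero. As $\psi=0$ in $G$, it has no continuous representative in $D$. Suppose that $\O$ coincides with an open set $O$ up to a set of zero capacity. By \eqref{e:opt}, $O$ is disjoint from the open set $G$, hence from $\overline G$. Then $\psi=0$ q.e. on $\{0\}\times P$, a contradiction.

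Finally, every quasi-open subset of $D$ is contained in open subsets of $D$ of almost the same measure. So the infimum in \eqref{e:P} is the same among open sets. For \eqref{e:C} we argue as follows. The sets $\{\max_{i\le k}|u_i|>t\}$, built from the first $k$ eigenfunctions of $\O^*$, have $k$-th eigenvalue tending to $1$ as $t\to0$, by \eqref{e:Zt} and \eqref{e:trace}. Their measure is smaller than $m$, since $|Z_t|\ge ct$; this bound in the proof of Proposition \ref{p:mu} does not use optimality. They are thus contained in admissible open sets. In both problems, for $k\ge3$, the infimum among open sets is therefore not attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:linear}]
By Theorem \ref{t:main}, (a) implies (b) and (c). Suppose that (a) fails. Let $j$ be the first index with $c_j=0$, let $l$ be the first index after $j$ with $c_l>0$, and normalize $c_l=1$. Let $D_0$, $\O^*$ and $\Lambda\le C\delta$ be given by the above construction with $n=l-j+1\ge2$ in place of $k$. For small $\delta$,
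\[
\lambda_1(D_0)\ge\tfrac18,\qquad\lambda_n(D_0)\le\lambda_n(\O^*)=1,\qquad\lambda_{n+1}(D_0)\ge1+3\theta,
\]
with $\theta\in(0,\frac13)$ independent of $\delta$. The first bound holds because $b\le2(\chi+\delta)$. The last one follows from $b\le\chi+2\delta$ and Lemma \ref{l:coer} with $T=\emptyset$, which gives $a(z)\ge\int(\chi+c_0)z^2$ on a subspace of codimension $n$.

We add to $D_0$ two families of balls, all closures being disjoint. The set $D_+$ consists of $k-l$ balls with $A=\mathrm{Id}$, $b=1$, $\lambda_1=1+\theta$ and, after decreasing $\theta$, $\lambda_2\ge1+3\theta$. The set $D_-$ consists of $j-1$ balls with $\lambda_1\le1/16$ and $\lambda_2\ge2$. To get such a ball, take $A=(M\zeta_1+t)\mathrm{Id}$ and $b=\chi_1+t^2$, where $\chi_1\not\equiv0$ and $\zeta_1$ are smooth, non-negative and compactly supported, and $\zeta_1=1$ on a ball containing the support of $\chi_1$. A test function equal to $1$ on the support of $\zeta_1$ gives $\lambda_1\le Ct$. For $M$ large and $t$ small, the Poincar\'e inequalities give $a(z)\ge2\|z\|_b^2$ whenever $\int\chi_1z=0$.

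Let $\O$ solve \eqref{e:P} in $D=D_-\cup D_0\cup D_+$; it exists by Proposition \ref{p:exist}. Comparison with $D$ gives $c_i(\lambda_i(\O)-\lambda_i(D))\le C\delta$ for every $i$. For small $\delta$ we thus have
\[
\lambda_i(\O)<\tfrac18\ \text{ for }i<j,\qquad\lambda_l(\O)<1+\theta,\qquad\lambda_k(\O)<1+2\theta.
\]
So the eigenvalues of $\O$ with index smaller than $j$ come from $D_-$, those with index $j,\dots,l$ come from $D_0$, and those with index $l+1,\dots,k$ come from $D_+$. This remains true if $\O\cap D_0$ is replaced by $\O^*$. The contribution of $D_0$ to the cost is $\lambda_n(\O\cap D_0)+\Lambda|\O\cap D_0|$, and the replacement does not increase it. We obtain a solution which violates both (b) and (c).
\end{proof}

\end{document}
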